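# Finite-Size Corrections and the Pairing Order Parameter of the Attractive Hubbard Model on Chains, Ladders, and Squares

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove bounds on the zero-temperature finite-size corrections of the attractive Hubbard model, valid at every interaction strength and every filling. On a periodic $L\times L$ lattice the *total* ground-state energy differs from its bulk value by at most $O(\ln^2L)$, where the general bound for local Hamiltonians is $O(L)$. Apart from the logarithms, this is the best possible bound uniform in $U$. On an $M$-leg ladder the energy per site is a bulk term plus an edge term proportional to $1/M$, up to $O(\ln^2M/M^2)$. Consequently, a perturbation of total norm $t\ln^3L$ makes the finite-size pairing correlations converge to the square of the thermodynamic order parameter, whatever the shell structure. The pairing response of a ladder is two-dimensional for fields $h\gg t\ln^2M/M^2$. No assumption of long-range order, of a gap, or of a closed shell is made.

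## I. Introduction

This paper gives a rigorous treatment of two problems raised by the quantum Monte Carlo (QMC) study of Guerrero, Ortiz, and Gubernatis [1]: the scaling of the attractive Hubbard model to the thermodynamic limit, and its cross-over from ladders to the plane. Those authors found that shell effects made the energy and the pairing correlations of square lattices vary erratically with size. They could not extract an accurate order parameter. The energy of their ladders was linear in the inverse width, but the pairing correlations did not reach two-dimensional behavior.

The difficulty persists. Du, Sun, Xie, and He [2] recently simulated lattices up to $24\times24$. They extrapolate by polynomial fits in $1/L$, and they again report strong size effects at $U/t=2$. Effective theories predict the form of the corrections if an ordered phase is assumed [3], and the Bethe *ansatz* supplies them for the chain [4]. Lee-Yang theorems control the model in a non-zero pairing field [5]. At zero field and general coupling and filling, the best rigorous estimate known to us for the square lattice comes from cutting bonds. It allows an error of order $tL$ in the total energy.

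We replace this estimate by

$$
|E_{L\times L}-L^2e|\le 60\,\tau\ln^2\frac{4Lt}{\tau},\qquad \tau=\min\Big\{t,\frac{64t^2}{U}\Big\},
\tag{1}
$$

where $e$ is the energy per site of the infinite lattice. The bound holds for every $U\ge0$, every chemical potential, and every uniform pairing field. It also holds at every fixed even number of electrons. Its decrease at large $U$ agrees with the observation in Ref. [1] that strong attraction weakens shell effects. From (1) and its analog for ladders we obtain convergent finite-size estimators of the order parameter and a criterion for the dimensional cross-over.

The closest earlier work is that of Mishra and Senthilkumar [6], who proved long-range order at half filling and large $U/t$. Two ideas are taken from their Section 2. One is an inequality between the two transverse susceptibilities. The other is to polarize two regions with strong fields and to control their mutual influence by a rotation, at the price of a squared logarithm. They use these ideas to compare the strongly coupled model with a Heisenberg model on boxes of fixed size. We turn them into an inequality for the deletion of sites from a graph, valid at all couplings and fillings, and derive the size dependence from it.

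Section II defines the model and Section III proves the deletion inequality. Section IV treats the three geometries and the cross-over. Section V states what remains open.

## II. Attractive Hubbard Model

Let $G$ be a finite graph in which each site has at most four neighbors. Put

$$
\Delta_x=c_{x\downarrow}c_{x\uparrow},\qquad T_{xy}=\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma}).
$$

The Hamiltonian is

$$
H=-t\sum_{\langle xy\rangle}T_{xy}+\sum_xk_x,\qquad
k_x=-Un_{x\uparrow}n_{x\downarrow}-\mu n_x-b_x(\Delta_x+\Delta_x^\dagger),
\tag{2}
$$

with $t>0$, $U\ge0$, and $b_x\ge0$. Unless stated otherwise, the pairing field is uniform, $b_x=h$.

We write $E(G)$ for the lowest eigenvalue on Fock space. It is additive over connected components. Zero-temperature averages are $\beta\to\infty$ limits of Gibbs averages. Periodic directions have length at least 3.

Since $\|T_{xy}\|=2$, removing a bond changes the energy by at most $2t$. Hence the energy per site $e$ of the infinite square lattice exists and is independent of the boundary conditions. It is concave and even in $h$. Define

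$$
m(h)=-\tfrac12\,\partial_h^+e(h),\qquad m=m(0),
$$

where $\partial_h^+$ is the right derivative. The function $m(h)$ is non-decreasing and right-continuous, and $m$ is the on-site s-wave order parameter.

On a periodic lattice with $V$ sites we use the observables of Ref. [1]:

$$
P_s(R)=\langle\Delta_R^\dagger\Delta_0\rangle,\qquad
\chi_s=\frac{\langle\hat\Delta^\dagger\hat\Delta\rangle}{V^2},\qquad \hat\Delta=\sum_x\Delta_x .
$$

We need one known relation between them and $m$ (compare Ref. [8]). If states on $L\times L$ lattices satisfy $\langle H_{h=0}\rangle/L^2\to e(0)$, then

$$
\limsup_{L\to\infty}\chi_s\le m^2 .
\tag{3}
$$

To see this, average the states over translations, and let $\hat\Delta_r$ be the sum of $\Delta_x$ over an $r\times r$ block. The Schwarz inequality gives $\chi_s\le r^{-4}\langle\hat\Delta_r^\dagger\hat\Delta_r\rangle$. Any weak limit of the states minimizes the energy density, and so do almost all of its ergodic components $\omega$ [9]. For each of these,

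$$
r^{-4}\omega(\hat\Delta_r^\dagger\hat\Delta_r)\to|\omega(\Delta_0)|^2\qquad(r\to\infty).
$$

Using a gauge rotation of $\omega$ as a trial state gives $e(h)\le e(0)-2h|\omega(\Delta_0)|$. Therefore $|\omega(\Delta_0)|\le m$, and (3) follows.

## III. Analytical Approach

The plan is to remove sites by applying a strong pairing field to them. The interaction between two removed regions is then an integral of a susceptibility, which gauge invariance bounds by an electrostatic capacity.

Replace the field term in (2) by $-\sum_x(z_x\Delta_x^\dagger+w_x\Delta_x)$, and let

$$
p(z,w)=\beta^{-1}\ln{\rm Tr}\,e^{-\beta H(z,w)}.
$$

All derivatives below are taken at $z=w=b$.

**Lemma 1.** *For all sites $x,y$,*

$$
\partial_{z_x}\partial_{z_y}p\le0,\qquad
\partial_{w_x}\partial_{w_y}p\le0,\qquad
\partial_{z_x}\partial_{w_y}p\ge0,
\tag{4}
$$

*and $\langle\Delta_x^\dagger\Delta_y\rangle\ge\langle\Delta_x\rangle\langle\Delta_y\rangle$.*

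Appendix A gives a proof for arbitrary graphs. Define

$$
K_{xy}=-(\partial_{z_x}-\partial_{w_x})(\partial_{z_y}-\partial_{w_y})\,p .
$$

Since $\partial_{b_x}=\partial_{z_x}+\partial_{w_x}$, the signs in (4) imply

$$
|\partial_{b_x}\partial_{b_y}p|\le K_{xy}.
\tag{5}
$$

This is the form of the inequality found in Lemma 2.3 of Ref. [6].

**Lemma 2.** *We have $b_x\partial_{b_x}p=\sum_yb_xb_yK_{xy}$. Moreover, for every real function $\theta$ on the sites,*

$$
\sum_{\{x,y\}}b_xb_yK_{xy}(\theta_x-\theta_y)^2\le\frac t4\sum_{\langle xy\rangle}|\langle T_{xy}\rangle|\,(\theta_x-\theta_y)^2 .
\tag{6}
$$

*The left sum runs over all unordered pairs of sites.*

*Proof.* Set $z_x=b_xe^{\phi_x}$ and $w_x=b_xe^{-\phi_x}$. The Hessian of $p$ in $\phi$ at $\phi=0$ is

$$
\delta_{xy}\,b_x\partial_{b_x}p-b_xb_yK_{xy}.
$$

A constant shift of $\phi$ leaves $p$ unchanged, so the rows of this matrix sum to zero. This proves the identity. It also shows that the quadratic form $Q(\theta)$ of the Hessian is the left side of (6).

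Now take $\phi=is\theta$ with $s$ real. Because $H$ is real, there is no linear term, and

$$
p(s)=p(0)-\tfrac12s^2Q(\theta)+O(s^3).
$$

The unitary $\exp(is\sum_x\theta_xn_x/2)$ moves the phases from the fields to the bonds, where they become $s(\theta_x-\theta_y)/2$. The bond currents have zero average in the untwisted state. The Peierls-Bogoliubov inequality therefore gives

$$
p(s)\ge p(0)-t\sum_{\langle xy\rangle}\Big[1-\cos\frac{s(\theta_x-\theta_y)}2\Big]\langle T_{xy}\rangle .
$$

Comparing the terms of order $s^2$ proves (6). ∎

Let $\kappa_x$ be the lowest eigenvalue of $k_x$, and let $G\setminus A$ denote the graph with the sites of $A$ deleted.

**Lemma 3.** *(a) In every ground state, $|\langle T_{xy}\rangle|\le2\tau/t$.*

*(b) If $b_x\ge\Lambda>0$ on a set $A$, then*

$$
-\frac{64t^2|A|}{\Lambda}\le E(G)-E(G\setminus A)-\sum_{x\in A}\kappa_x\le0 .
\tag{7}
$$

*Proof.* Put $\nu=\mu+U/2$. The eigenvalues of $k_x$ are $-\nu\pm(\nu^2+b_x^2)^{1/2}$ for even occupation and $-\nu+U/2$ for single occupation. If $o_x$ projects onto single occupation, then

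$$
k_x\ge\kappa_x+(U/2+b_x)\,o_x .
$$

Hopping changes the parity at $x$, so $T_{xy}=o_xT_{xy}(1-o_x)+{\rm h.c.}$ In any state, therefore,

$$
|\langle T_{xy}\rangle|\le4\langle o_x\rangle^{1/2}.
$$

For the upper bound in (7), use as a trial state a ground state on $G\setminus A$ times the even one-site ground states on $A$. This works for all fields.

For the lower bound, assign each bond that touches $A$ to one of its endpoints in $A$. In any state,

$$
\langle H\rangle\ge E(G\setminus A)+\sum_{x\in A}\Big[\kappa_x+(U/2+b_x)\langle o_x\rangle-16t\langle o_x\rangle^{1/2}\Big].
\tag{8}
$$

Minimizing over $\langle o_x\rangle$ proves (b).

For (a), take $A=\{x\}$ and a ground state. The upper bound in (7), combined with (8), gives $\langle o_x\rangle^{1/2}\le32t/U$. Hence $|\langle T_{xy}\rangle|\le\min\{2,128t/U\}=2\tau/t$. ∎

**Theorem 1 (deletion inequality).** *Let $A$ and $B$ be disjoint sets of sites. Let $\theta=1$ on $A$ and $\theta=0$ on $B$, and put $D=\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2$. Then*

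$$
I=E(G)-E(G\setminus A)-E(G\setminus B)+E(G\setminus(A\cup B))
$$

*satisfies, for every $s\ge1$,*

$$
|I|\le2\tau D\ln^2\frac{4st}{\tau}+\frac{6\tau(|A|+|B|)}s .
\tag{9}
$$

*Proof.* Raise the field from $h$ to $h+a$ on $A$ and to $h+a'$ on $B$, and call the ground-state energy $E(a,a')$. All terms on the left of (6) are non-negative. Thus (5) and (6) give

$$
|\partial_a\partial_{a'}p|\le\sum_{x\in A,\;y\in B}K_{xy}
\le\frac{t}{4aa'}\sum_{\langle xy\rangle}|\langle T_{xy}\rangle|(\theta_x-\theta_y)^2 .
$$

Integrate over $\epsilon\le a,a'\le\Lambda$ and let $\beta\to\infty$. Dominated convergence and Lemma 3(a) yield

$$
|E(\Lambda,\Lambda)-E(\Lambda,\epsilon)-E(\epsilon,\Lambda)+E(\epsilon,\epsilon)|\le\frac{\tau D}2\ln^2\frac\Lambda\epsilon .
$$

Since $\|\Delta_x+\Delta_x^\dagger\|=1$, replacing $\epsilon$ by $0$ on the left changes it by at most $2\epsilon(|A|+|B|)$.

Apply (7) to the three terms that contain $\Lambda$. The one-site energies cancel, and the combination becomes $I$, with an error of at most $64t^2(|A|+|B|)/\Lambda$. The choices $\epsilon=\tau/s$ and $\Lambda=16t^2s/\tau$ give (9). ∎

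## IV. Results

All bounds are expressed through

$$
\delta(L)=\frac{30\,\tau}{L}\ln^2\frac{4Lt}\tau ,
$$

which does not depend on $\mu$ or $h$.

### A. Chains

It is useful to treat chains whose units are columns of $M$ sites. The column $\Gamma$ is an open or a periodic row, and corresponding sites of adjacent columns are joined. The ordinary chain has $M=1$. Let $e_\Gamma$ be the energy per column of the infinite system.

**Theorem 2.** *There is a constant $s_\Gamma$ such that the energies of $L$ columns, with open and with periodic ends, obey*

$$
|E^{\rm open}_L-Le_\Gamma-s_\Gamma|\le M\delta(L),\qquad
|E^{\rm per}_L-Le_\Gamma|\le M\delta(L).
\tag{10}
$$

*Proof.* Put $g(r)=E^{\rm open}_{r-1}$, with $g(1)=0$.

Take an open system of $a+r+c-1$ columns, where $a,r,c\ge1$. Let $A$ be column $a$ and $B$ be column $a+r$. Choose $\theta$ linear between these columns and constant beyond them, so that $D=M/r$. Theorem 1 with $s=r$ gives

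$$
|g(a+r+c)-g(r+c)-g(a+r)+g(r)|\le M\eta(r),
$$

where

$$
\eta(r)=\frac{2\tau}r\Big[\ln^2\frac{4rt}\tau+6\Big].
$$

Average over $c=a,2a,\dots,ka$. The first two terms telescope, and their average tends to $ae_\Gamma$ as $k\to\infty$. With $u(r)=g(r)-re_\Gamma$ we obtain

$$
|u(r+a)-u(r)|\le M\eta(r)\qquad\text{for all }a\ge1 .
\tag{11}
$$

Hence $u(r)$ has a limit $u(\infty)$, and $|u(r)-u(\infty)|\le M\eta(r)$. Since $\eta(L+1)\le\delta(L)$, the first bound in (10) holds with $s_\Gamma=e_\Gamma+u(\infty)$.

For periodic ends, choose two columns separated by $r_1=\lfloor L/2\rfloor$ bonds one way and $r_2=\lceil L/2\rceil$ the other way. Then

$$
I=E_L^{\rm per}-2g(L)+g(r_1)+g(r_2),
$$

and therefore

$$
E_L^{\rm per}-Le_\Gamma=I+[u(L)-u(r_1)]+[u(L)-u(r_2)].
$$

A function $\theta$ that is linear along both arcs has $D=M(1/r_1+1/r_2)\le9M/(2L)$. Put $\lambda=\ln^2(4Lt/\tau)$, which exceeds 6 for $L\ge3$. Equation (9) with $s=L$, together with (11), bounds the right side by

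$$
\frac{M\tau}L\big[(9\lambda+12)+9(\lambda+6)\big]\le M\delta(L).\qquad∎
$$

For $M=1$ the periodic error is $O(\ln^2L/L)$. The Bethe *ansatz* gives a correction of order $1/L$ [4].

### B. Squares

The error in Theorem 2 is proportional to the cross-section, with a universal coefficient. This lets us apply the theorem in both directions.

**Theorem 3.** *On the periodic $L\times M$ lattice,*

$$
|E_{L\times M}-LMe|\le M\delta(L)+L\delta(M).
\tag{12}
$$

*At $h=0$, let $E_N$ be the lowest energy with $N$ electrons of each spin, the chemical-potential term being omitted. For every $0\le N\le LM$, the same bound holds for*

$$
\big|E_N-LM\,\varepsilon(2N/LM)\big|,\qquad \varepsilon(n)=\sup_\mu\,[e(\mu)+\mu n].
$$

*Proof.* Write $e_M^\circ$ for $e_\Gamma$ when $\Gamma$ is a ring of $M$ sites. Theorem 2 gives both

$$
|E_{L\times M}-Le_M^\circ|\le M\delta(L),\qquad
|E_{L\times M}-Me_L^\circ|\le L\delta(M).
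$$

Divide the second inequality by $L$ and let $L\to\infty$. Since $e_L^\circ/L\to e$, we find $|e_M^\circ-Me|\le\delta(M)$. Inserting this into the first inequality proves (12).

Appendix B shows that $E_N=\sup_\mu[E_{L\times M}(\mu)+2\mu N]$ on the finite lattice. Because (12) is uniform in $\mu$, the last assertion follows. ∎

Setting $M=L$ gives (1). We denote the right side of (1) by $\mathcal E_L=2L\delta(L)$.

*The power of $L$ is optimal.* At $U=\mu=h=0$ and even $L$, the energy is

$$
E_{L\times L}=-4t\sum_{\bf k}\Big|\cos\frac{k_x+k_y}2\,\cos\frac{k_x-k_y}2\Big| .
$$

With ${\bf k}=2\pi(i,j)/L$, the pair $(i+j,\,i-j)$ covers each pair of residues modulo $L$ of equal parity twice. The sum then factorizes:

$$
E_{L\times L}=-8t\Big[\cot^2\frac\pi L+\csc^2\frac\pi L\Big]=-\frac{16t}{\pi^2}L^2+\frac{8t}3+O(L^{-2}).
$$

No bound uniform in $U$ can therefore improve (1) by more than the factor $\ln^2L$.

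*The kinks between shells disappear.* Reference [1] describes $E_N$ as nearly linear within a shell, with a change of slope between shells. Let $0<n<2$ be a filling at which the convex function $\varepsilon$ is twice differentiable, as it is at almost every $n$. Let $|2N-nL^2|\le2$. Convexity of $E_N$ (Appendix B) and Theorem 3 give, for $1\le k\ll L^2$,

$$
0\le E_{N+1}-2E_N+E_{N-1}\le\frac{E_{N+k}-2E_N+E_{N-k}}k\le O\Big(\frac k{L^2}\Big)+\frac{4\mathcal E_L}k .
$$

With $k=\lfloor L\ln L\rfloor$, the change of slope is $O(\ln L/L)$.

We now turn to the pairing correlations. Symmetry-breaking fields are a familiar numerical device [10]. The issue is how weak they may be. Cutting bonds justifies only $h\gg t/L$.

**Theorem 4.** *Fix any $U\ge0$ and $\mu$, and consider the periodic $L\times L$ lattice.*

*(a) For every $h>0$,*

$$
m-\frac{\mathcal E_L}{hL^2}\le\langle\Delta_0\rangle\le m(2h)+\frac{\mathcal E_L}{hL^2}.
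\tag{13}
$$

*(b) Suppose $h=h_L\to0$ and $h_LL^2/\ln^2L\to\infty$. Then $\langle\Delta_0\rangle\to m$ and*

$$
\frac1{L^2}\sum_R|P_s(R)-m^2|\to0 .
$$

*(c) For the same sequence $h_L$, let*

$$
H'=H_{h=0}-\frac{h_L}{L^2}\,\hat\Delta^\dagger\hat\Delta ,
$$

*which conserves the particle number. In any ground states of $H'$ on Fock space, $\chi_s\to m^2$.*

*Proof.* Write $V=L^2$, and let $E(h)$ be the ground-state energy in the field $h$.

(a) Use the ground state at field $h$ as a trial state at the fields $0$ and $2h$. This gives

$$
\frac{E(0)-E(h)}{2hV}\le\langle\Delta_0\rangle\le\frac{E(h)-E(2h)}{2hV}.
$$

By (1), each quotient is within $\mathcal E_L/(hV)$ of the corresponding quotient for $e$. Concavity of $e$ gives (13).

(b) The first limit follows from (13) and the right-continuity of $m(h)$. Lemma 1 gives $P_s(R)\ge\langle\Delta_0\rangle^2$ for every $R$. Hence

$$
\frac1V\sum_R|P_s(R)-m^2|\le\chi_s-\langle\Delta_0\rangle^2+|\langle\Delta_0\rangle^2-m^2| .
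$$

We have $\langle H_{h=0}\rangle\le E(0)+2h_LV$, so (3) applies. The right side therefore tends to zero.

(c) The states in (b) satisfy

$$
\langle H_{h=0}\rangle-E(0)=E(h_L)-E(0)+2h_LV\langle\Delta_0\rangle
\le2h_LV(\langle\Delta_0\rangle-m)+2\mathcal E_L=o(h_LV).
$$

They also satisfy $\langle\hat\Delta^\dagger\hat\Delta\rangle\ge V^2\langle\Delta_0\rangle^2$. Using them as trial states, the lowest eigenvalue $E'$ of $H'$ obeys

$$
E'\le E(0)-h_LV\,[m^2-o(1)].
$$

In a ground state of $H'$ we have $E'\ge E(0)-h_LV\chi_s$. Thus $\liminf\chi_s\ge m^2$. Such a state also has $\langle H_{h=0}\rangle\le E(0)+h_LV$, so (3) supplies the reverse inequality. ∎

One may take $h_L=t\ln^3L/L^2$. The perturbation in (b) or (c) then has norm at most $t\ln^3L$ on the entire lattice. In (c) it is a reduced BCS interaction.

Part (b) establishes a plateau in $P_s(R)$ at all but a vanishing fraction of separations, with height equal to the thermodynamic $m^2$. The left inequality in (13) gives an upper bound on $m$ from a single finite lattice.

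### C. Ladders

As in Ref. [1], a ladder is periodic along its length $L$ and open across its $M$ legs. Let $e_M$ be its energy per rung at $L=\infty$.

**Theorem 5.** *There is an edge energy $\sigma$, independent of $L$ and $M$, such that for all $M\ge1$*

$$
|e_M-Me-2\sigma|\le\delta(M)
\tag{14}
$$

*and*

$$
|E^{\rm lad}_{L\times M}-LMe-2L\sigma|\le M\delta(L)+L\delta(M).
\tag{15}
$$

*Proof.* Regard the ladder as an open row of $M$ rings of length $L$. Write $s_L^\circ$ for the constant $s_\Gamma$ of such a ring. Theorem 2 gives

$$
|E^{\rm lad}_{L\times M}-Me_L^\circ-s_L^\circ|\le L\delta(M).
$$

Divide by $L$ and let $L\to\infty$. Every limit point of $s_L^\circ/L$ lies within $\delta(M)$ of $e_M-Me$, for every $M$. Since $\delta(M)\to0$, there is only one limit point, which we call $2\sigma$. This proves (14).

Theorem 2 applied along the legs gives $|E^{\rm lad}_{L\times M}-Le_M|\le M\delta(L)$, and (15) follows. ∎

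At $h=0$ and fixed filling $0<n<2$, the energy per site of the infinite ladder is $\sup_\mu[e_M(\mu)/M+\mu n]$. By (14), $\sigma(\mu)$ is a uniform limit of bounded continuous functions. Suppose the supremum defining $\varepsilon(n)$ is attained at a unique $\mu_n$, which holds for all but countably many $n$. The maximizers for the ladder then converge to $\mu_n$, and its energy per site is

$$
\varepsilon(n)+\frac{2\sigma(\mu_n)}M+o(1/M).
$$

This justifies the linear extrapolation in $1/M$ used in Ref. [1].

### D. Dimensional Cross-Over

The order parameter of the infinite ladder in a field, averaged over the legs, is

$$
m_M(h)=-\frac1{2M}\,\partial_h^+e_M(h).
$$

The open edges contribute to the energy per site at order $1/M$. This contribution depends only weakly on $h$, and so it does not obstruct the cross-over.

**Theorem 6.** *Let $h>0$, and suppose that $q=\delta(M)/(hM)\le1$. Then*

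$$
m-3\sqrt q-\frac1M\le m_M(h)\le m(2h)+3\sqrt q+\frac1M .
\tag{16}
$$

*In particular, $m_M(h)\to m$ whenever $h\to0$ and $hM^2/\ln^2M\to\infty$.*

*If $m>0$ and $M\ge4/m$, the zero-field pair susceptibility $\chi_M=\lim_{h\downarrow0}m_M(h)/h$, which may be infinite, satisfies*

$$
\chi_M\ge\frac{m^3M^2}{8640\,\tau\ln^2(4Mt/\tau)} .
\tag{17}
$$

*Proof.* Let $h'$ and $h''$ be consecutive members of $\{0,h,2h\}$, and let $1\le J\le M$. Both $e_J/J$ and $e$ have Lipschitz constant at most 1 in the field. Equation (14) at width $J$ therefore gives

$$
|2\sigma(h')-2\sigma(h'')|\le2Jh+2\delta(J).
$$

Now use (14) at width $M$, together with $\delta(J)\le M\delta(M)/J$. The difference quotients of $e_M/(2M)$ and of $e/2$ between $h'$ and $h''$ differ by at most

$$
\frac JM+\frac{\delta(J)+\delta(M)}{hM}\le\frac JM+\frac{qM}J+q .
$$

For $J=\lceil M\sqrt q\rceil$ this is at most $3\sqrt q+1/M$. Concavity then yields (16), as in Theorem 4(a).

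For a uniform field, (5) and the identity in Lemma 2 give

$$
\partial_h^2p\le\sum_{x,y}K_{xy}=\frac{\partial_hp}h .
$$

Thus $p$ is concave in $h^2$. This property survives the limits $\beta\to\infty$ and $L\to\infty$. Hence $m_M(h)/h$ is non-increasing, and $\chi_M\ge m_M(h)/h$ for every $h>0$.

Choose $h=144\,\delta(M)/(m^2M)$, so that $q=m^2/144$. Then (16) gives $m_M(h)\ge m/2$, which proves (17). ∎

The hypothesis $m>0$ is known in one case. Corollary 1.8 of Ref. [6], which uses Ref. [7], states that for every sufficiently large $U/t$ the half-filled ground states on even $L\times L$ lattices have $\liminf\chi_s\ge0.0015$.

By particle-hole symmetry and the convexity of $E_N$, these states minimize $H$ at $\mu=-U/2$ and $h=0$. Equation (3) then gives $m^2\ge0.0015$. At half filling and strong coupling, therefore, the pair susceptibility of the ladders grows at least as $M^2/\ln^2M$, for even and odd $M$ alike.

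## V. Concluding Remarks

The shell effects encountered in Ref. [1] cannot shift the total energy of a square lattice by more than $O(\ln^2L)$, at any coupling or filling. A perturbation only slightly larger than this makes the finite-size pairing correlations converge to their thermodynamic value. For ladders, the same estimate proves the bulk-plus-edge form of the energy and gives a range of fields in which the pairing response is two-dimensional.

The results have limits.

- The constants were not optimized. They are too large to give useful error bars on lattices of presently simulated size.
- Theorem 4 identifies the limit as $m^2$, but it does not prove that $m>0$ at quarter filling.
- For the strictly unperturbed $\chi_s$ we have only the upper bound (3).
- The field scale in Theorem 6 is sufficient for two-dimensional behavior, but we do not claim that it is necessary. The zero-field decay exponent on a ladder of fixed width is not determined here.

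The two logarithms arise from the two field integrations in Theorem 1. Whether they can be removed is open.

## Appendix A: Proof of Lemma 1

Call a polynomial in variables $z_j,w_j$ *stable* if it has no zero with all ${\rm Im}\,z_j>0$ and all ${\rm Im}\,w_j<0$.

*Free fermions.* For a real matrix $\gamma$ indexed by the sites, let $F(\gamma)$ be its second quantization, acting identically on both spins. In particular, $F(0)$ is the projector onto the vacuum. For $k=1,\dots,n$ put

$$
S_k=\exp\Big(\sum_xz_{xk}\Delta_x^\dagger\Big)\,F(\gamma_k)\,\exp\Big(\sum_xw_{xk}\Delta_x\Big).
$$

The kernel of $S_k$ between fermion coherent states $\psi_k$ and $\psi_{k+1}$ is

$$
\exp\Big(\sum_xz_{xk}\bar\psi_{xk\uparrow}\bar\psi_{xk\downarrow}+\sum_\sigma\bar\psi_{k\sigma}\gamma_k\psi_{k+1,\sigma}+\sum_xw_{xk}\psi_{x,k+1,\downarrow}\psi_{x,k+1,\uparrow}\Big).
$$

The trace imposes $\psi_{n+1}=-\psi_1$. Gaussian Grassmann integration [11] gives

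$$
{\rm Tr}\,S_1\cdots S_n=\det\begin{pmatrix}C&Z\\-W&C^T\end{pmatrix}.
\tag{A1}
$$

Here $C$ is real, with identity blocks on the diagonal, blocks $C_{k,k+1}=-\gamma_k$, and corner block $C_{n,1}=\gamma_n$. The matrices $Z$ and $W$ are diagonal, with entries $z_{xk}$ and $w_{x,k-1}$, the index $k$ being cyclic.

A null vector $(f,f')$ of the matrix in (A1) satisfies $Cf=-Zf'$ and $C^Tf'=Wf$. Since $C$ is real, these equations imply

$$
f'^\dagger Zf'+\overline{f^\dagger Wf}=0 .
$$

In the stability domain the left side has positive imaginary part unless $f=f'=0$. Hence (A1) is stable. It also has degree at most one in each variable.

*Interaction.* For $g\ge0$, the operator $1+g\partial_z\partial_w$ preserves the stability of such polynomials. This is a special case of the Lieb-Sokal lemma [12], and it can be checked directly.

Fix the other variables in their half-planes and put $v=-w$. If the coefficient of $zv$ vanishes, the operator does nothing. Otherwise normalize the polynomial to

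$$
P=(z+c_1)(v+c_2)-c_3=(v+c_2)\,[z-z_0(v)],\qquad z_0(v)=\frac{c_3}{v+c_2}-c_1 .
$$

Suppose ${\rm Im}\,c_2<0$. Then stability requires $c_3\ne0$, and $z_0(v)$ enters the upper half-plane for suitable $v$ near $-c_2$, a contradiction. So ${\rm Im}\,c_2\ge0$, and ${\rm Im}\,z_0(v)\le0$ when ${\rm Im}\,v>0$. The transformed polynomial is $P-g$, and

$$
\frac{P-g}{v+c_2}=z-z_0(v)-\frac g{v+c_2}
$$

has positive imaginary part. It therefore does not vanish.

Now take $\gamma_k=e^{-\beta h_0/n}$, where $h_0$ is the one-particle matrix of the hopping and the chemical potential. Apply

$$
\prod_{x,k}\Big(1+\frac{\beta U}n\,\partial_{z_{xk}}\partial_{w_{xk}}\Big)
$$

to (A1), and then set $z_{xk}=\beta z_x/n$ and $w_{xk}=\beta w_x/n$. Because $\Delta_x^\dagger\Delta_x=n_{x\uparrow}n_{x\downarrow}$, each factor becomes $1-\beta H(z,w)/n+O(n^{-2})$. Thus ${\rm Tr}\,e^{-\beta H(z,w)}$ is a locally uniform limit of stable polynomials with real coefficients.

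*Signs.* Let $P$ be one of these polynomials, written in the variables $v_j\in\{z_x,-w_x\}$. If all $v_j$ lie in the upper half-plane, the roots of $P$ in any one variable lie in the closed lower half-plane. Hence

$$
{\rm Im}\,\frac{\partial_jP}P\le0 .
$$

By continuity this also holds at boundary points where $P\ne0$.

At the real point $z=w=b$ we have $P>0$ for large $n$. Displace $v_l$ by $i\epsilon$ and let $\epsilon\downarrow0$. This gives $\partial_l\partial_j\ln P\le0$, and the limit $n\to\infty$ proves (4).

Finally, add a new variable $\zeta$ to $z_{x1}$ and a new variable $\xi$ to $w_{yn}$. The resulting polynomials are stable and converge to

$$
{\rm Tr}\,e^{-\beta H}e^{\xi\Delta_y}e^{\zeta\Delta_x^\dagger}.
$$

The same sign argument at $\zeta=\xi=0$ gives $\langle\Delta_y\Delta_x^\dagger\rangle\ge\langle\Delta_x\rangle\langle\Delta_y\rangle$, the averages being real. For $x\ne y$ the two operators commute. For $x=y$ the assertion of the lemma is the Schwarz inequality. ∎

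## Appendix B: Fixed Electron Number

Set $h=0$. Following Lieb [13], represent a state by a matrix $X$ whose rows label up-spin configurations and whose columns label down-spin configurations. Let $X=\sum_js_jf_jf_j'^\dagger$ be its singular value decomposition.

The one-body energy of $X$ is the mean of the one-body energies of $(XX^\dagger)^{1/2}$ and $(X^\dagger X)^{1/2}$. For the interaction, with $n_x$ now the occupation of one spin species,

$$
{\rm Tr}\,X^\dagger n_xXn_x\le\frac12\sum_{j,l}s_js_l\Big(|f_j^\dagger n_xf_l|^2+|f_j'^\dagger n_xf_l'|^2\Big).
$$

So one of these two positive matrices has energy no larger than that of $X$. This has two consequences:

1. $E(G)=\min_N[E_N-2\mu N]$.
2. Each sector $N_\uparrow=N_\downarrow=N$ has a ground state with ${\rm Tr}\,X>0$.

The vector $\Phi_N=(\hat\Delta^\dagger)^N|0\rangle/N!$ corresponds, up to a sign, to the identity matrix in that sector. By the second consequence it overlaps a ground state. At $\mu=0$, therefore,

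$$
a_N=\langle\Phi_N|e^{-\beta H}|\Phi_N\rangle>0,\qquad-\beta^{-1}\ln a_N\to E_N\quad(\beta\to\infty).
$$

In the construction of Appendix A, include one extra factor with $\gamma=0$ and no interaction, namely $e^{\zeta\hat\Delta^\dagger}|0\rangle\langle0|e^{\xi\hat\Delta}$. Let $n\to\infty$, and let the remaining fields tend to zero. Hurwitz's theorem shows that the limit

$$
\sum_Na_N(\zeta\xi)^N
$$

is stable, since its constant term is 1.

On the stability domain, $\zeta\xi$ takes every complex value outside $(-\infty,0]$. So $\sum_Na_Nv^N$ has only real roots, and Newton's inequalities give $a_N^2\ge a_{N-1}a_{N+1}$. Letting $\beta\to\infty$ shows that $E_N$ is convex in $N$.

A convex sequence is recovered from its Legendre transform. With the first consequence above, this gives $E_N=\sup_\mu[E(G)+2\mu N]$, as used in Theorem 3. ∎
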